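\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\sU}{\mathscr U}
\newcommand{\Poi}{\widetilde{\mathcal P}{}^{\uparrow}_+}
\newcommand{\uF}{\underline F}
\newcommand{\uFF}{\underline{\mathfrak F}}
\newcommand{\Foi}{\cF_{0,\iota}}
\newcommand{\ooi}{\omega_{0,\iota}}
\newcommand{\poi}{\pi_{0,\iota}}
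\newcommand{\bx}{\boldsymbol x}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{center}
{\Large\bf Localization energy and the preservance of\\[6pt]
superselection charges in the short-distance limit}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We determine which superselection charges survive the short-distance scaling limit of a Poincar\'e covariant quantum field theory with the Bisognano--Wichmann property, in three or more spacetime dimensions. A charge of DHR-type is preserved, in the sense of D'Antoni, Morsella and Verch, if and only if the least energy of charged local operators of radius $r$ is of order $1/r$. It follows that a charge is preserved on sets of scales of upper logarithmic density arbitrarily close to one, unless it decouples from the states of bounded energy faster than every power of $r$. In a theory generated by Wightman fields all charges are preserved simultaneously, outside a set of scales of arbitrarily small logarithmic density. They are preserved in every scaling limit if the two-point functions obey a doubling condition. No phase space condition and no asymptotic dilation symmetry is assumed. We also show that a charge of BF-type which meets the existing preservance criterion is already of DHR-type. The main tool is a cluster estimate derived from the passivity of Lorentz boosts.}

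\section{Introduction}

Buchholz and Verch \cite{BV} attached to any net of local algebras its short-distance scaling limits, without reference to generating fields or to a renormalization scheme. On this basis Buchholz \cite{Bu.QGC} proposed to call a charge confined if it is a superselection charge of the scaling limit which does not descend from a charge of the underlying theory. To apply this proposal one has to know what becomes of the charges that are present at finite scales.

D'Antoni, Morsella and Verch \cite{DMV}, following earlier work of Morsella \cite{Mor}, gave the question a precise form. They call a charge preserved if the multiplets of isometries which create it can be shrunk to a point along orbits that are approximately in the scaling algebra. They showed that a preserved charge induces a charge of the limit theory, and that the preservance of all charges, together with factoriality of the local field algebras, implies the equivalence of local and global intertwiners. They also described two mechanisms, strong attraction and strong repulsion, by which charges might be lost.

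It has remained open when preservance actually holds. To our knowledge it has been verified only for dilation covariant theories and for models built from free fields \cite{DMV,DM}. It can fail: D'Antoni and Morsella \cite{DM} constructed non-preserved charges from the models of Lutz \cite{Lutz}, in which fewer and fewer fields are admitted as the regions shrink. Accordingly, the general theory allows for a normal subgroup of the gauge group which becomes trivial in the limit \cite{DMV,CM}. General short-distance results connecting fields and algebras have rested on additional hypotheses, such as asymptotic scale invariance \cite{Fr} or phase space conditions uniform in the scale \cite{Bu.phsp,BDM}.

The difficulty is one of normalization. From the two-point function of a charged field one can find scales $\la$ at which the smeared field creates a vector of energy $\sim\la^{-1}$. The scaling algebra, however, consists of operators that are bounded uniformly in $\la$. The norm of the vector might be due entirely to spectral values of the field whose vacuum probability tends to zero. In that case every uniformly bounded function of the normalized field would have a trivial limit.

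We prove that this does not happen in spacetime dimension $n\ge3$ (Theorem \ref{thm:rare}), and we draw the following conclusions.
\begin{itemize}
\item[(1)] Let $E_\rho(r)$ be the least energy of the vectors created from the vacuum by an operator of charge $[\rho]$ and its adjoint, the operator being localized in a double cone of radius $r$. Then $[\rho]$ is preserved in a given scaling limit state if and only if $\la E_\rho(\la r)$ stays finite in that limit, for every $r$ (Theorem \ref{thm:criterion}). The link between preservance and the uncertainty principle, suggested in \cite{DMV}, is thus an exact equivalence.
\item[(2)] Every charge is preserved on most scales, or else decouples from the states of bounded energy faster than every power of the distance (Corollary \ref{cor:dichotomy}).
\item[(3)] A charge carried by a Wightman field cannot decouple in this way. If the field algebras are generated by such fields, there are sets of scales of logarithmic density arbitrarily close to one along which {\em all} charges are preserved (Theorem \ref{thm:wightman}).
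\item[(4)] A charge localized in spacelike cones \cite{BF} which is preserved in the sense of \cite[Sec.\ 8]{DMV} is strictly localizable already at finite scales (Proposition \ref{prop:BF}).
\end{itemize}

The paper is arranged in the following way. Sec.\ 2 fixes the assumptions and introduces the localization energy. Sec.\ 3 contains the cluster estimate and the bound on improbable local events which follows from it. In Sec.\ 4 we construct multiplets of isometries from arbitrary charged operators. These two ingredients are combined in Sec.\ 5 to give the energy criterion. In Sec.\ 6 we bound the localization energy on average over the scales and treat pointlike fields. Sec.\ 7 deals with charges of BF-type. We end with remarks on what is left open.

\section{Field systems, scaling limits and localization energy}

\noindent{\it Notation.} We work on Minkowski spacetime $\bR^n$, $n\ge3$, and put $O_r=\{x:|x^0|+|\bx|<r\}$. The covering of the Poincar\'e group is $\Poi$. For $s=(L,a)\in\Poi$ we write $s_\la=(L,\la a)$.

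\medskip
Up to Sec.\ 6 we consider a quantum field system with gauge symmetry \cite{DR}, \cite[Def.\ 4.1]{DMV} which is Lorentz covariant and has geometric modular action (conditions QFTGA.6 and QFTGA.9 of \cite{DMV}). The properties that we need are these.
\begin{itemize}
\item[(A)] $O\mapsto\cF(O)$ is an irreducible net of von Neumann algebras on $\cH$, indexed by double cones. It is covariant under a continuous unitary representation $\sU$ of $\Poi$ with invariant unit vector $\Om$. The translations $\sU(x)=e^{iPx}$ obey the spectrum condition. A compact group $G$ is represented by unitaries $U(g)$ which commute with $\sU$, fix $\Om$ and leave each $\cF(O)$ invariant. A central element $k\in G$ with $k^2=1$ defines even and odd operators, and these obey normal commutation relations.
\item[(B)] $U$ is faithful, and the charges $[\rho]$ correspond to the classes of irreducible unitary representations $v=v_{[\rho]}$ of $G$. Each $\cF(O)$ contains a multiplet for each charge (see below).
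\item[(C)] For every wedge $W$, the modular operator of $(\cF(W),\Om)$ is $e^{-2\pi K_W}$, where $K_W$ generates the boosts leaving $W$ invariant.
\end{itemize}
Property (C) holds for nets generated by Wightman fields \cite{BW}. We write
\[
H=P^0,\quad \omega=\langle\Om,\,\cdot\,\Om\rangle,\quad \alpha_s={\rm Ad}\,\sU(s),\quad \beta_g={\rm Ad}\,U(g),\quad \cA(O)=\cF(O)^G .
\]
For a function $h$ on $\Poi$ or on $\bR^n$ we put $\alpha_h=\int h(s)\alpha_s\,ds$.

Two standard consequences of (A) will be used repeatedly. The vector $\Om$ is separating for every $\cF(O)$. Moreover, $\alpha_x(B)\to\omega(B)1$ weakly for even local $B$ as $x$ tends to spacelike infinity, because the limit points commute with all local algebras. We also use that a continuous boundary value of a function analytic in the forward or backward tube vanishes identically if it vanishes on an open set.

A row $F=(F_1,\dots,F_d)$ of operators is regarded as a map $\cH\otimes\bC^d\to\cH$, and $\|F\|$ is its norm as such. It is a {\bf $v$-tensor} if $\beta_g(F)=Fv(g)$ for all $g$, and a {\bf multiplet} if it is in addition unitary. We denote by $\cF_v(O)$ the space of $v$-tensors with entries in $\cF(O)$. If $F$ is a $v$-tensor, then $(F_1^*,\dots,F_d^*)$ is a $\bar v$-tensor. For any row we put
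\[
\Psi_F=(F_1\Om,\dots,F_d\Om,F_1^*\Om,\dots,F_d^*\Om)\in\cH^{2d},\qquad
\|F\|_2=\|\Psi_F\|,\qquad \cE(F)=\|H^{1/2}\Psi_F\|^2 .
\]
Operators on $\cH$ act diagonally on $\cH^{2d}$, and $\cE(F)=\infty$ is allowed. A multiplet $\psi$ has $\|\psi\|_2^2=d+1$. The mean
\[
m_v(F)=\int_G\beta_g(F)v(g)^*\,dg
\]
projects rows onto $v$-tensors. It is contractive for both $\|\cdot\|$ and $\|\cdot\|_2$.

\begin{Definition}
Let $\Pi_\mu$ be the spectral projection of $H$ for $[0,\mu]$. The {\em localization energy} and the {\em creation amplitude} of a charge $[\rho]$ are
\begin{align*}
E_\rho(r)&=\inf\{\cE(F):\ F\in\cF_v(O_r),\ \|F\|_2=1\},\\
a_\rho(r,\mu)&=\sup\{\|\Pi_\mu\Psi_F\|:\ F\in\cF_v(O_r),\ \|F\|_2\le1\}.
\end{align*}
The charge {\em decouples} if $a_\rho(r,\mu)=O(r^N)$ as $r\to0$, for all $\mu$ and $N$.
\end{Definition}

The function $E_\rho$ is non-increasing. It is finite, as one sees by smearing a multiplet in time. We stress that no bound on $\|F\|$ is imposed in this definition.

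\medskip
The scaling algebra $\uFF(O)$ consists of the bounded functions $\la\mapsto\uF_\la\in\cF(\la O)$ which are norm continuous, uniformly in $\la$, under $\alpha_{s_\la}$, $s\in\Poi$, and under $\beta_g$, $g\in G$. It contains all bounded scalar functions. Hence the scaling limit states are exactly the states
\[
\ooi(\uF)=\lim_\iota\omega(\uF_\la),
\]
where $\iota$ is an ultrafilter on $\bR^+$ converging to $0$. We say that $\ooi$ is {\em taken along} $S\subset\bR^+$ if $S\in\iota$. Such states exist whenever $S$ accumulates at $0$.

The GNS representation $\poi$ defines the scaling limit net $\Foi(O)=\poi(\uFF(O))''$. By \cite[Props.\ 2.4, 3.1]{DMV} this net again has property (A), where $G$ need not act faithfully. We use the notation $\|\cdot\|_2$ and $m_v$ for it as well.

\begin{Definition}[{\cite[Defs.\ 5.2, 5.4]{DMV}}]
The charge $[\rho]$ is {\em preserved} in $\ooi$ if for every double cone $O$ there are multiplets $\psi(\la)\in\cF_v(\la O)$, $\la>0$, with the following property. Given a double cone $\hat O\supset\overline O$, an index $j$ and $\eps>0$, there are $\uF,\uF'\in\uFF(\hat O)$ such that
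\[
\lim_\iota\big(\|(\psi_j(\la)-\uF_\la)\Om\|+\|(\psi_j(\la)-\uF'_\la)^*\Om\|\big)<\eps .
\]
\end{Definition}

\section{A cluster estimate and improbable local events}

Only (A) and (C) are used in this section, and the rows need not be tensors. {\em All constants are independent of the theory and of the length of the rows.} The net $O\mapsto\cF(rO)$ with the representation $s\mapsto\sU(s_r)$ again satisfies (A) and (C), with Hamiltonian $rH$. It is therefore enough to work at unit scale.

We call a row smooth if $s\mapsto\alpha_s(F_i)$ is $C^\infty$ in norm for each $i$. Let $F$ be a row in $\cF(O_1)$, and let $h$ be a smooth probability density concentrated near the unit of $\Poi$. Then $\alpha_h(F)$ is a smooth row in $\cF(O_2)$ and $\cE(\alpha_h(F))\le2\cE(F)$. Moreover $\Psi_{\alpha_h(F)}\to\Psi_F$ as the support of $h$ shrinks. So in Lemma \ref{lem:boost}.2 and Proposition \ref{prop:cluster} below we may assume that $F$ is a smooth row in $\cF(O_2)$.

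The first lemma is the second order form of passivity \cite{PW}, a Bogoliubov type inequality for ground states.

\begin{Lemma}\label{lem:passive}
Let $K$ be selfadjoint, and let $Y$ be bounded and selfadjoint. Suppose that $t\mapsto e^{itK}Ye^{-itK}$ is norm differentiable, with derivative $\delta(Y)$ at $0$. Then $V_\theta=e^{i\theta Y}$ preserves the domain of $K$. If a unit vector $\Psi$ in this domain satisfies $\langle V_\theta\Psi,KV_\theta\Psi\rangle\ge0$ for all $\theta\in\bR$, then
\[
\langle\Psi,\delta(Y)\Psi\rangle^2\le2\,\langle\Psi,K\Psi\rangle\,\|[Y,\delta(Y)]\| .
\]
\end{Lemma}
\begin{proof}
By Duhamel's formula $V_\theta$ is differentiable under ${\rm Ad}\,e^{itK}$. Hence it preserves the domain of $K$, and there
\[
V_\theta^*KV_\theta=K+\int_0^\theta V_{\theta'}^*\delta(Y)V_{\theta'}\,d\theta' .
\]
Since $\|V_{\theta'}^*\delta(Y)V_{\theta'}-\delta(Y)\|\le|\theta'|\,\|[Y,\delta(Y)]\|$, we get for all $\theta$
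\[
0\le\langle\Psi,K\Psi\rangle+\theta\langle\Psi,\delta(Y)\Psi\rangle+\tfrac12\theta^2\|[Y,\delta(Y)]\| .
\]
The assertion says that the discriminant of this polynomial is not positive.
\end{proof}

For $j=1,\dots,n-1$ let $W_j=\{x:x^j+3>|x^0|\}$ and $K_j=K_{W_j}$. These wedges contain $\overline{O_2}$. The generator $K_j$ is not semibounded, but it is positive on the vectors that we need.

\begin{Lemma}\label{lem:boost}
\begin{itemize}
\item[1.] Let $F$ be a smooth row in $\cF(O_2)$. Let $V\in\cF(W_j)$ be a unitary which commutes with the entries of $F$ and preserves the domain of $K_j$. Then
\[
\langle V\Psi_F,K_jV\Psi_F\rangle\ge0,\qquad\langle\Psi_F,K_j\Psi_F\rangle\le6\,\cE(F).
\]
\item[2.] Given $\eps,\kappa>0$, there is a neighbourhood $\mathcal N$ of the unit in $\Poi$ such that
\[
\|(\sU(s)-1)\Psi_F\|\le\eps,\qquad s\in\mathcal N,
\]
for every row $F$ in $\cF(O_1)$ with $\|F\|_2=1$ and $\cE(F)\le\kappa$.
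\end{itemize}
\end{Lemma}
\begin{proof}
Ad 1. By (C),
\[
\|e^{-\pi K_j}VF_i\Om\|=\|F_i^*V^*\Om\|=\|F_i^*\Om\|,
\]
and the same holds with $F_i$ and $F_i^*$ exchanged. Thus $\|e^{-\pi K_j}V\Psi_F\|=\|V\Psi_F\|$. The first inequality now follows from $2\pi K_j\ge1-e^{-2\pi K_j}$.

The same argument with $V=1$ applies to the generator $\widetilde K_j$ of the opposite wedge $\{x:3-x^j>|x^0|\}$. Its boosts run in the reverse direction, about an edge displaced by $6$. Hence $K_j+\widetilde K_j=\pm6H$ on smooth vectors. Both generators have non-negative expectation in $\Psi_F$, which gives the second inequality.

Ad 2. Let $F$ be smooth. From $|K_j|\le K_j+e^{-2\pi K_j}$ and part 1 we have $\langle\Psi_F,|K_j|\Psi_F\rangle\le6\cE(F)+\|F\|_2^2$. Since $|e^{iu}-1|^2\le2|u|$, it follows that
\begin{align*}
\|(e^{itK_j}-1)\Psi_F\|^2&\le2|t|\,\big(6\cE(F)+\|F\|_2^2\big),\\
\|(\sU(x)-1)\Psi_F\|^2&\le2(|x^0|+|\bx|)\,\cE(F).
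\end{align*}
These boosts and the translations generate the Lie algebra of $\Poi$. Therefore the products of a fixed number of them, with arbitrarily small parameters, fill a neighbourhood of the unit. As $s\mapsto\|(\sU(s)-1)\Psi_F\|$ is subadditive, the claim follows.
\end{proof}

Let $\Gamma=\{x:|x^0|\le1,\ 2\le x^j\le3\text{ for all }j\ge1\}$, and fix a smooth probability density $g$ supported in $\Gamma$. For a function $f$ on $\bR^n$ put $f_R(x)=R^{-n}f(x/R)$.

\begin{Proposition}\label{prop:cluster}
Let $h$ be a smooth, compactly supported probability density on $\Poi$ with $sO_2\subset O_3$ for $s\in\supp h$. There is a constant $C$, depending only on $n$, $g$ and $h$, such that
\[
\big|\langle\Psi_F,\alpha_{g_R}\alpha_h(B)\Psi_F\rangle-\omega(B)\big|\le C\,\cE(F)^{1/2}\,R^{1-n/2}\log R,\qquad R\ge7,
\]
for every row $F$ in $\cF(O_1)$ with $\|F\|_2=1$ and every even selfadjoint $B\in\cF(O_2)$ with $\|B\|\le1$.
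\end{Proposition}
\begin{proof}
Let $F$ be a smooth row in $\cF(O_2)$, and write $\Psi=\Psi_F$, $\cE=\cE(F)$, $B_h=\alpha_h(B)$. Fix $j$ and put $K=K_j$ and $\sigma_t={\rm Ad}\,e^{itK}$. For real smooth $f$ supported in $\Gamma$ define
\[
u_t(f)=\langle\Psi,\sigma_t\alpha_{f_R}(B_h)\Psi\rangle .
\]
The constants below may depend on $f$. We decompose into averages at fixed time:
\[
\alpha_{f_R}(B_h)=\int_{-1}^1Y_\tau\,d\tau,\qquad
Y_\tau=R^{1-n}\int f(\tau,\bx/R)\,\alpha_{(R\tau,\bx)}(B_h)\,d\bx .
\]

Let $\delta_K$ and $\delta_\ell$ be the derivations which generate $\sigma_t$ and the translations along $\ell=(1,\pm\boldsymbol e_j)$, respectively. For $x\in R\Gamma$, the operators $\delta_K\alpha_x(B_h)$ and $\delta_\ell\alpha_x(B_h)$ are even and belong to $\cF(O_3+x)$. Their norms are at most $CR$ and $C$, respectively. The translates of $O_3$ by $(R\tau,\bx)$ and $(R\tau,\boldsymbol y)$ are spacelike separated if $|\bx-\boldsymbol y|>6$. Therefore
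\begin{equation}\label{eq:comm}
\|[Y_\tau,\delta_K(Y_\tau)]\|\le CR^{2-n},\qquad\|[Y_\tau,\delta_\ell(Y_\tau)]\|\le CR^{1-n}.
\end{equation}

{\it Step 1: boosts.} Put $T=\log(R/6)$ and use the coordinates $y^\pm=x^j+3\pm x^0$. We have $1<y^\pm<5$ on $O_2$ and $y^\pm\ge R$ on $O_3+R\Gamma$. The boost with parameter $t$ multiplies one of these coordinates by $e^t$ and the other by $e^{-t}$. So for $|t|\le T$ it maps $O_3+R\Gamma$ into $\{y^\pm\ge6\}$, which lies in $W_j$ and is spacelike to $O_2$.

Consequently the unitaries $e^{i\theta\sigma_t(Y_\tau)}$ belong to $\cF(W_j)$ and commute with the entries of $F$. By Lemma \ref{lem:boost}.1 we may apply Lemma \ref{lem:passive} to $K$, $\sigma_t(Y_\tau)$ and $\Psi$. With \eqref{eq:comm} this gives
\[
\Big|\frac d{dt}\langle\Psi,\sigma_t(Y_\tau)\Psi\rangle\Big|\le C\cE^{1/2}R^{1-n/2},\qquad|t|\le T.
\]
Integrating over $t$ and $\tau$, we obtain
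\begin{equation}\label{eq:step1}
|u_{\pm T}(f)-u_0(f)|\le C\cE^{1/2}R^{1-n/2}\log R .
\end{equation}

{\it Step 2: null translations.} The generator $L=\ell\cdot P$ satisfies $0\le L\le2H$, and $\sigma_t$ multiplies it by $e^{t}$ or by $e^{-t}$. Choose $t=\pm T$ so that $\Psi_t=e^{-itK}\Psi$ satisfies
\[
\langle\Psi_t,L\Psi_t\rangle=e^{-T}\langle\Psi,L\Psi\rangle\le12\,\cE/R .
\]
Integration by parts shows that $u_t(\partial_\ell f)=-R\int\langle\Psi_t,\delta_\ell(Y_\tau)\Psi_t\rangle\,d\tau$. Since $L\ge0$, Lemma \ref{lem:passive} applies to $L$, $Y_\tau$ and $\Psi_t$. With \eqref{eq:comm} we find
\[
|u_t(\partial_\ell f)|\le CR\,\big(\cE R^{-1}R^{1-n}\big)^{1/2}=C\cE^{1/2}R^{1-n/2}.
\]
Combining this with \eqref{eq:step1}, applied to $\partial_\ell f$, yields
\begin{equation}\label{eq:step2}
|u_0(\partial_\ell f)|\le C\cE^{1/2}R^{1-n/2}\log R .
\end{equation}

{\it Step 3: change of scale.} The quantity $u_0$ does not depend on $j$, and the vectors $(1,\pm\boldsymbol e_j)$ span $\bR^n$. Hence \eqref{eq:step2} holds for every partial derivative $\partial_\nu f$. Now $R\,\partial_Rg_R=-\sum_\nu(\partial_\nu(x^\nu g))_R$, so that
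\[
\Big|R\frac d{dR}\langle\Psi,\alpha_{g_R}(B_h)\Psi\rangle\Big|\le C\cE^{1/2}R^{1-n/2}\log R .
\]
As $R\to\infty$, $\alpha_{g_R}(B_h)$ tends weakly to $\omega(B)1$. We integrate from $R$ to $\infty$, which is possible because $n\ge3$, and arrive at the assertion.
\end{proof}

\noindent{\it Remark.} The use of locality to gain a volume factor in commutators of spatial averages is familiar from the harmonic analysis of local operators \cite{Bu.harm,Her}. The contraction of translations by large boosts is the mechanism of Mautner's lemma. What matters in the proposition is that the bound involves the operator norm of $B$ but only the vector $\Psi_F$. The usual cluster estimates, applied to $\omega(F_i^*F_i\,\alpha_x(B))$, would involve $\|F_i^*F_i\Om\|$, over which we have no control.

\medskip
The next lemma is a quantitative use of the Reeh--Schlieder argument. It says that an improbable local event entails, on states of bounded energy, another improbable event at any place within a prescribed distance.

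\begin{Lemma}\label{lem:spread}
Let $\eps,b>0$ and let $D\subset\bR^n$ be compact. There is a constant $c>0$ with the following property. For every even projection $Q\in\cF(O_1)$ there is an even projection $B\in\cF(O_2)$ such that
\[
\omega(B)\le c\,\omega(Q),\qquad\|Q\,e^{-bH}\alpha_x(1-B)\|\le\eps\quad(x\in D).
\]
\end{Lemma}
\begin{proof}
For $f\in L^2(O_1)$ put $\tilde f(p)=\int f(y)e^{-ipy}dy$. The restrictions of these functions to $\overline V_+$ are dense in $C_0(\overline V_+)$. Indeed, a finite measure on $\overline V_+$ which annihilates them has a Fourier transform vanishing on $O_1$, and hence everywhere by analyticity.

The functions $p\mapsto e^{-bp^0+ipx}$, $x\in D$, form a compact subset of $C_0(\overline V_+)$. So there is $M>0$ such that each of them lies within $\eps/2$ of some $\tilde f$ with $\|f\|_{L^2}\le M$.

Put $\tau=(\eps/2M)^2$ and $A=\int_{O_1}\alpha_y(Q)\,dy\in\cF(O_2)$. Let $B$ be the spectral projection of $A$ for $(\tau,\infty)$. Then $\omega(B)\le|O_1|\,\omega(Q)/\tau$. For every $\Phi\in\cH$,
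\[
\int_{O_1}\|Q\,\sU(-y)(1-B)\Phi\|^2dy=\langle(1-B)\Phi,A(1-B)\Phi\rangle\le\tau\|\Phi\|^2 .
\]
By the Schwarz inequality, $\|Q\tilde f(P)(1-B)\|\le\sqrt\tau\,\|f\|_{L^2}$. Hence $\|Qe^{-bH}\sU(x)(1-B)\|\le\eps$ for $x\in D$, which is the assertion.
\end{proof}

\begin{Theorem}\label{thm:rare}
Given $\eps,\kappa>0$, there is $\delta>0$, depending only on $\eps$, $\kappa$ and $n$, with the following property. Let $r>0$, let $F$ be a row in $\cF(O_r)$ with $\|F\|_2=1$ and $\cE(F)\le\kappa/r$, and let $Q\in\cF(O_r)$ be an even projection with $\omega(Q)\le\delta$. Then $\|Q\Psi_F\|\le\eps$.
\end{Theorem}
\begin{proof}
We may take $r=1$, and it suffices to obtain the bound $3\eps$. Write $\Psi=\Psi_F$. We choose, in this order:
\begin{itemize}
\item[(i)] $b=\eps^2/\kappa$, so that $\|(1-e^{-bH})\Psi\|^2\le b\,\cE(F)\le\eps^2$;
\item[(ii)] $h$ as in Proposition \ref{prop:cluster}, with support so small that $\|(\sU(s)^{-1}-1)\Psi\|\le\eps/2$ for $s\in\supp h$ (Lemma \ref{lem:boost}.2);
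\item[(iii)] $R\ge7$ so large that $C\kappa^{1/2}R^{1-n/2}\log R\le\eps^2/8$;
\item[(iv)] $D=\{s^{-1}xs:\ s\in\supp h,\ x\in R\Gamma\}$, a compact set of translations;
\item[(v)] $c$ as in Lemma \ref{lem:spread}, and $\delta=\eps^2/16c$.
\end{itemize}
None of these choices depends on $F$ or $Q$.

Suppose that $\omega(Q)\le\delta$ and $\|Q\Psi\|>3\eps$, and let $B$ be given by Lemma \ref{lem:spread}. For $y\in D$,
\[
\|Q\Psi\|\le\|(1-e^{-bH})\Psi\|+\|Qe^{-bH}\alpha_y(1-B)\Psi\|+\|\alpha_y(B)\Psi\|\le2\eps+\|\alpha_y(B)\Psi\| .
\]
Thus $\|\alpha_y(B)\Psi\|>\eps$. If $x\in R\Gamma$ and $s\in\supp h$, then $\alpha_x\alpha_s=\alpha_s\alpha_y$ with $y\in D$. By (ii),
\[
\|\alpha_x\alpha_s(B)\Psi\|=\|\alpha_y(B)\sU(s)^{-1}\Psi\|\ge\eps/2 .
\]
Since $B$ is a projection, averaging the squares gives $\langle\Psi,\alpha_{g_R}\alpha_h(B)\Psi\rangle\ge\eps^2/4$. But Proposition \ref{prop:cluster} bounds this quantity by $\omega(B)+\eps^2/8\le3\eps^2/16$, a contradiction.
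\end{proof}

\begin{Corollary}\label{cor:truncate}
Given $\eps,\kappa>0$, there is $M$, depending only on $\eps$, $\kappa$ and $n$, with the following property. For every $r>0$ and every $F\in\cF_v(O_r)$ with $\|F\|_2=1$ and $\cE(F)\le\kappa/r$ there is $F'\in\cF_v(O_r)$ such that
\[
\|F'\|\le M,\qquad\sum_j\|(F_j-F_j')\Om\|^2\le\eps^2 .
\]
\end{Corollary}
\begin{proof}
Take $M=\delta^{-1/2}$, and let $Q$ be the spectral projection of $FF^*\in\cA(O_r)$ for $(M^2,\infty)$. It is gauge invariant, hence even, and $\omega(Q)\le\omega(FF^*)/M^2\le\delta$. Put $F'=(1-Q)F$ and apply Theorem \ref{thm:rare}.
\end{proof}

\section{Multiplets in the scaling limit}

Preservance is formulated in terms of multiplets, whereas Corollary \ref{cor:truncate} only provides bounded tensors. The first lemma of this section closes the gap in the limit theory, and the second carries the result back to finite scales.

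The first proof adapts Borchers' argument for Property B and the construction of field operators in \cite{DHR}. Some care is needed since a scaling limit is not known to be separable, weakly additive or Haag dual. We use the following result of Borchers \cite{Bor}. Let $e^{itL}$ be a unitary group with $L\ge0$, and let $Z,Q$ be projections with $ZQ=0$. If $Z$ commutes with $e^{itL}Qe^{-itL}$ for small $|t|$, then $Ze^{itL}Qe^{-itL}=0$ for all $t$.

\begin{Lemma}\label{lem:multiplet}
Let $\cG$ be a net with property {\rm(A)}, and let $v$ be a non-trivial irreducible representation of $G$. Suppose that every $\cG(O)$ contains a non-zero $v$-tensor. Then every $\cG(O)^G$ is properly infinite, and every $\cG(O)$ contains a multiplet transforming under $v$.
\end{Lemma}
\begin{proof}
Put $\cM(O)=\cG(O)^G$. Let $\cM_v(O)$ be the algebra of those elements of $\cG(O)\otimes M_d(\bC)$ which commute with all $U(g)\otimes v(g)$. Their matrix entries are even. Fix $r>0$ and a non-zero $v$-tensor $f$ in $\cG(O_r)$.

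{\it Step 1. Let $Q$ be a non-zero projection in $\cM(O_r)$ or in $\cM_v(O_r)$. Then $Q$ has central carrier $1$ in any von Neumann algebra that contains $\alpha_x(Q)$ for all small $x$.}

Let $Z$ be the complement of the central carrier. Borchers' result gives $Z\sU(x)Q=0$ for all timelike $x$, and then for all $x$ by analyticity. As $x$ tends to spacelike infinity, $\alpha_x(Q)$ converges weakly to the matrix $(\omega(Q_{ij}))$. This matrix is non-zero because $\Om$ is separating, and it is scalar by Schur's lemma. Hence $Z=0$.

{\it Step 2. $\cM(O_{2r})\ne\bC1$.}

Otherwise the gauge invariant operator $f\alpha_x(f)^*$ is a scalar $c(x)$ for $x\in O_r$. This means
\[
\sum_jf_j\,\sU(x)f_j^*=c(x)\,\sU(x),\qquad c(x)=\sum_j\langle f_j^*\Om,\sU(x)f_j^*\Om\rangle .
\]
By analyticity this identity holds for all $x$. It follows that for $h\in L^1(\bR^n)$ the operator $\alpha_h(f)\alpha_h(f)^*$ is the scalar $\sum_j\|\alpha_h(f_j)^*\Om\|^2$. This scalar is zero if $\hat h(p)=\int h(x)e^{ipx}dx$ vanishes on $-\overline V_+$. For all such $h$ we get $\hat h(P)f_j\Om=0$.

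Hence $f_j\Om$ is translation invariant, and so is $f_j$, because $\Om$ is separating. If $v(k)=1$, then $f_j$ is even, hence a scalar, hence zero since $v$ is non-trivial. If $v(k)=-1$, locality gives $f_jf_j^*+f_j^*f_j=0$. In both cases $f=0$, a contradiction.

{\it Step 3. Every $\cM(O)$ is properly infinite.}

Since $r$ was arbitrary in Step 2, there is a projection $Q\ne0,1$ in $\cM(O_r)$. Let $\cB\subset\cM(O_{5r})$ be generated by the algebras $\alpha_x(\cM(O_r))$, $x\in O_{4r}$. Let $\cB_1$ be generated by those with $|\bx|>2r+|x^0|$. Then $\cB_1$ commutes with $Q$, and $[\cB_1\Om]=[\cB\Om]$ by the Reeh--Schlieder argument. Here $[\,\cdot\,]$ denotes the closed linear span. Using Step 1,
\[
[\cB Q\Om]=[\cB Q\cB_1\Om]=[\cB Q\cB\Om]=[\cB\Om].
\]
By the comparison theorem for cyclic projections \cite[Thm.\ 7.2.12]{KR}, the projections onto $[\cB'Q\Om]$ and $[\cB'\Om]$ are equivalent in $\cB$. As $\Om$ is separating, these projections are $Q$ and $1$. The same applies to $1-Q$.

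Thus $\cM(O_{5r})$ contains two isometries with orthogonal ranges. By translation covariance and the arbitrariness of $r$, so does every $\cM(O)$.

{\it Step 4. Existence of multiplets.}

Let $f=w|f|$ be the polar decomposition. Then $w$ is a $v$-tensor, $Q=ww^*\in\cM(O_r)$ and $Q'=w^*w\in\cM_v(O_r)$. Consider $Q$ in $\cM(O_{3r})$ and $Q'$ in $\cM_v(O_{3r})$. Both have central carrier $1$ by Step 1. Both are properly infinite, because they commute with the isometries provided by Step 3 in a double cone inside $O_{3r}$ and spacelike to $O_r$.

The two algebras have faithful normal states. So $Q$ and $Q'$ are equivalent to the respective units \cite[Thm.\ 6.3.4]{KR}. Choose $a\in\cM(O_{3r})$ and $b\in\cM_v(O_{3r})$ with
\[
a^*a=Q,\quad aa^*=1,\quad bb^*=Q',\quad b^*b=1 .
\]
Then $awb$ is a multiplet in $\cG(O_{3r})$. Translation covariance and the arbitrariness of $r$ finish the proof.
\end{proof}

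\begin{Lemma}\label{lem:lift}
Let $v$ be non-trivial, let $F\in\cF_v(O)$ with $\|F\|\le1$, and let $\eta>0$. There is a multiplet $\psi\in\cF_v(O)$ with
\[
\|\psi-F\|_2^2\le d+1-\|F\|_2^2+\eta .
\]
\end{Lemma}
\begin{proof}
Take a multiplet $\psi^0\in\cF_v(O)$. Then $F=T\psi^0$ with the contraction $T=F\psi^{0*}\in\cA(O)$. By (B) and Lemma \ref{lem:multiplet}, $\cA(O)$ is properly infinite.

In such an algebra every contraction is a weak limit of unitaries (cf.\ \cite{Dye}). Indeed, choose projections $p_m\uparrow1$ with $1-p_m\sim1$. The Halmos dilation gives unitaries $u_m\in\cA(O)$ with $p_mu_mp_m=p_mTp_m$, and then $u_m\to T$ weakly.

The multiplets $\psi^m=u_m\psi^0$ satisfy $\|\psi^m\|_2^2=d+1$, and $\Psi_{\psi^m}\to\Psi_F$ weakly. Therefore $\|\psi^m-F\|_2^2\to d+1-\|F\|_2^2$.
\end{proof}

\section{An energy criterion for the preservance of charges}

\begin{Theorem}\label{thm:criterion}
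Let $\ooi$ be a scaling limit state, and let $[\rho]$ be a charge with associated representation $v$. The following statements are equivalent:
\begin{itemize}
\item[$(a)$] $[\rho]$ is preserved in $\ooi$;
\item[$(b)$] every $\Foi(O)$ contains a non-zero $v$-tensor;
\item[$(c)$] $\lim_\iota\la E_\rho(\la r)<\infty$ for every $r>0$.
\end{itemize}
\end{Theorem}
\begin{proof}
All three statements hold for the trivial representation, so let $v$ be non-trivial.

\smallskip
$(a)\Rightarrow(b)$. By \cite[Prop.\ 5.5]{DMV}, a preserved charge gives rise to a multiplet in every $\Foi(O)$.

\smallskip
$(b)\Rightarrow(c)$. Approximate a non-zero $v$-tensor in $\Foi(O_{r/2})$ by a row from $\poi(\uFF(O_{r/2}))$. Apply $m_v$, and smear in time with a sufficiently narrow smooth probability density. This produces a $v$-tensor $\uF$ in $\uFF(O_r)$ with $\lim_\iota\|\uF_\la\|_2>0$ and $\sup_\la\la\|H\Psi_{\uF_\la}\|<\infty$. Statement $(c)$ follows.

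\smallskip
$(c)\Rightarrow(b)$. Fix $r>0$. There are $\kappa>0$, a set $S\in\iota$ and tensors $F_\la\in\cF_v(O_{\la r})$, $\la\in S$, with
\[
\|F_\la\|_2=1,\qquad\cE(F_\la)\le\kappa/(\la r).
\]
Write $F\Om$ for the vector $(F_j\Om)_j\in\cH^d$. After shrinking $S$ within $\iota$, one fixed half of $\Psi_{F_\la}$ has squared norm at least $1/2$ for all $\la\in S$. Taking adjoints exchanges the two halves, and it exchanges non-zero $v$-tensors with non-zero $\bar v$-tensors. So we may assume that $\|F_\la\Om\|^2\ge1/2$ on $S$.

By Corollary \ref{cor:truncate} there are $F'_\la\in\cF_v(O_{\la r})$, bounded uniformly in $\la$, with $\|(F'_\la-F_\la)\Om\|\le1/4$. Put $F'_\la=0$ for $\la\notin S$. By Lemma \ref{lem:boost}.2 there is a smooth probability density $h$ on $\Poi$, independent of $\la$, such that for $s\in\supp h$ and $\la\in S$
\[
sO_r\subset O_{2r},\qquad\|(\sU(s_\la)-1)F_\la\Om\|\le1/4 .
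\]
Define $\uF_\la=\int h(s)\,\alpha_{s_\la}(F'_\la)\,ds$. This is a $v$-tensor with entries in $\uFF(O_{2r})$: continuity under $\Poi$ comes from the smearing, and continuity under $G$ from the transformation law. For $\la\in S$ we have $\|\uF_\la\Om\|\ge2^{-1/2}-\frac12>0$. Thus $\poi(\uF)\ne0$. Every double cone contains a translate of some $O_{2r}$, so $(b)$ holds.

\smallskip
$(b)\Rightarrow(a)$. Fix $O$. By Lemma \ref{lem:multiplet} there is a multiplet $\bpsi$ in $\Foi(O)$. We apply Kaplansky's density theorem to matrices over $\poi(\uFF(O))$, lift the approximating contractions to the scaling algebra, and apply $m_v$. This gives $v$-tensors $\uF^{(m)}$ in $\uFF(O)$ with
\[
\sup_\la\|\uF^{(m)}_\la\|\le1,\qquad\|\poi(\uF^{(m)})-\bpsi\|_2\le1/m .
\]
In particular $\lim_\iota\|\uF^{(m)}_\la\|_2^2\to d+1$ as $m\to\infty$. Lemma \ref{lem:lift}, applied at each scale with $\eta=1/m$, yields multiplets $\psi^{(m)}(\la)\in\cF_v(\la O)$ such that
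\[
\eta_m:=\lim_\iota\|\psi^{(m)}(\la)-\uF_\la^{(m)}\|_2\longrightarrow0\qquad(m\to\infty).
\]
For $l\le m$ we have $\lim_\iota\|\uF^{(m)}_\la-\uF^{(l)}_\la\|_2\le2/l$. So the sets
\[
S_m=\big\{\la\le1/m:\ \|\psi^{(m)}(\la)-\uF^{(l)}_\la\|_2\le\eta_m+3/l\ \text{ for all }l\le m\big\}
\]
belong to $\iota$.

Each $\la$ lies in only finitely many $S_m$. Let $m(\la)$ be the largest such $m$, or $1$ if there is none, and put $\psi(\la)=\psi^{(m(\la))}(\la)$. If $\la\in S_l$, then $m(\la)\ge l$. Hence
\[
\lim_\iota\|\psi(\la)-\uF^{(l)}_\la\|_2\le\sup_{m\ge l}\eta_m+3/l .
\]
The right hand side tends to $0$ as $l\to\infty$, and so $[\rho]$ is preserved.
\end{proof}

\begin{Corollary}\label{cor:quotient}
For every scaling limit state there is a closed normal subgroup $N_\iota\subset G$ such that $[\rho]$ is preserved in $\ooi$ if and only if $v_{[\rho]}$ is trivial on $N_\iota$.
\end{Corollary}
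\begin{proof}
Let $\Sigma$ be the set of representations belonging to preserved charges. By $(b)$ it is closed under conjugation. If $v,v'\in\Sigma$, every $\Foi(O)$ contains multiplets $\bpsi,\bpsi'$ for them. The products $\bpsi_i\bpsi'_j$ form a unitary row transforming under $v\otimes v'$. By $(b)$, all irreducible components of $v\otimes v'$ lie in $\Sigma$.

Put $N_\iota=\bigcap_{v\in\Sigma}\ker v$. The matrix elements of the members of $\Sigma$ span a unital $*$-subalgebra of $C(G/N_\iota)$ which separates points. By the Stone--Weierstrass theorem and the orthogonality relations, $\Sigma$ is the whole dual of $G/N_\iota$.
\end{proof}

\noindent{\it Remarks.} (i) The corollary contains the preservance of conjugate charges \cite[Thm.\ 5.8]{DMV}. It also shows that a composite of preserved charges is never lost. In particular, the repulsion mechanism (B) of \cite[Sec.\ 5]{DMV} cannot remove a composite while leaving its constituents.

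(ii) In \cite{DM} the scaling algebra is defined without the continuity condition for Lorentz transformations. The implications $(a)\Rightarrow(b)\Rightarrow(c)$ hold for that larger algebra as well, and preservance for the smaller algebra implies preservance for the larger one. Under our assumptions both conventions therefore single out the same charges.

\section{Preservance of pointlike charges}

It remains to find scales at which $rE_\rho(r)$ is bounded. We use the time averages
\[
M_tF=\frac1{2t}\int_{-t}^t\alpha_{(x^0,\boldsymbol0)}(F)\,dx^0 .
\]
They map $\cF_v(O_s)$ into $\cF_v(O_{s+t})$, and $\Psi_{M_tF}=\sinc(tH)\Psi_F$, where $\sinc u=\sin u/u$. Since $\sin^2u\le u$ for $u\ge0$, the definition of $E_\rho$ gives
\begin{equation}\label{eq:average}
E_\rho(s+t)\,\|\sinc(tH)\Psi_F\|^2\le\cE(M_tF)\le t^{-1}\|\Psi_F\|^2,\qquad F\in\cF_v(O_s).
\end{equation}
Iterating this inequality leads to a bound of tunnelling type, in which the localization energy plays the role of the barrier.

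\begin{Proposition}\label{prop:tunnel}
For $\mu>0$ and $0<r\le1/4\mu$,
\[
\int_{4r}^{1/\mu}E_\rho(s)\,ds\le8\log_2\frac2{\mu r\,a_\rho(r,\mu)} .
\]
\end{Proposition}
\begin{proof}
Put $r_j=2^{-j}/\mu$ and $m_j=\lfloor r_jE_\rho(r_j)/8\rfloor$. If $m_j\ge1$, put $t_j=r_j/2m_j$ and $T_j=(M_{t_j})^{m_j}$. Otherwise let $T_j$ be the identity. Then $T_j$ maps $\cF_v(O_{r_{j+1}})$ into $\cF_v(O_{r_j})$.

We have $t_jE_\rho(r_j)\ge4$, and $E_\rho$ is non-increasing. So by \eqref{eq:average} each of the $m_j$ averages reduces $\|\cdot\|_2$ by a factor of at least $2$. On the other hand, on the range of $\Pi_\mu$,
\[
\sinc(t_jH)^{m_j}\ge1-m_jt_j^2\mu^2/6\ge1-4^{-j}/24,
\]
and the product of these lower bounds over $j\ge0$ exceeds $1/2$. Applying $T_0T_1\cdots T_{l-1}$ to $F\in\cF_v(O_{r_l})$, we conclude that
\[
\tfrac12\,a_\rho(r_l,\mu)\le2^{-(m_0+\dots+m_{l-1})} .
\]
Moreover $\int_{r_j}^{r_{j-1}}E_\rho(s)\,ds\le r_jE_\rho(r_j)\le8(m_j+1)$. Summing over $1\le j\le l-1$ gives
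\[
\int_{r_{l-1}}^{1/\mu}E_\rho(s)\,ds\le8l+8\log_2\frac2{a_\rho(r_l,\mu)} .
\]
Now choose $l$ with $r_{l+1}<r\le r_l$. Then $r_{l-1}<4r$, $2^l\le1/\mu r$ and $a_\rho(r,\mu)\le a_\rho(r_l,\mu)$, and the claim follows.
\end{proof}

For instance, if $E_\rho(s)$ grows like $s^{-q}$ with $q>1$, the creation amplitude is at most $\exp(-c\,r^{1-q})$ for small $r$.

For a Borel set $S\subset(0,1]$ and $0<r<1$ we write
\[
D_r(S)=\frac1{\log(1/r)}\int_{S\cap[r,1]}\frac{d\la}\la .
\]
The upper and lower logarithmic densities of $S$ are the upper and lower limits of $D_r(S)$ as $r\to0$.

\begin{Theorem}\label{thm:scales}
Let $[\rho_1],[\rho_2],\dots$ be charges, and let $\cR\subset(0,\frac12]$ accumulate at $0$. Suppose that for each $\nu$ there are $\mu$ and $N$ such that $a_{\rho_\nu}(r^2,\mu)\ge r^N$ for all sufficiently small $r\in\cR$. Then for every $\eta\in(0,1)$ there is a Borel set $S\subset(0,1]$ such that
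\begin{itemize}
\item[1.] $D_r(S)\ge1-\eta$ for all $r\in\cR$;
\item[2.] all $[\rho_\nu]$ are preserved in every scaling limit state taken along $S$.
\end{itemize}
\end{Theorem}
\begin{proof}
For $\nu,l\ge1$ put $b_{\nu l}(\la)=\la E_{\rho_\nu}(2^{-l}\la)$. For small $r$,
\[
\int_r^1b_{\nu l}(\la)\frac{d\la}\la\le2^l\int_{4r^2}^1E_{\rho_\nu}(s)\,ds .
\]
By Proposition \ref{prop:tunnel} and the hypothesis, the right hand side is $O(\log(1/r))$ as $r\to0$ in $\cR$. Hence there are constants $C_{\nu l}>0$ such that the left hand side is at most $C_{\nu l}\log(1/r)$ for all $r\in\cR$. Put
\[
S=\big\{\la\in(0,1]:\ b_{\nu l}(\la)\le2^{\nu+l}C_{\nu l}/\eta\ \text{ for all }\nu,l\ge1\big\}.
\]
Chebyshev's inequality gives statement 1. If $S\in\iota$, then condition $(c)$ of Theorem \ref{thm:criterion} holds for the radii $2^{-l}$, and by monotonicity for all radii. This gives statement 2.
\end{proof}

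\begin{Corollary}\label{cor:dichotomy}
Every charge has at least one of the following two properties.
\begin{itemize}
\item[1.] For each $\eta>0$ it is preserved in all scaling limit states taken along some set of upper logarithmic density at least $1-\eta$.
\item[2.] It decouples.
\end{itemize}
In particular, a charge which is lost in every scaling limit decouples.
\end{Corollary}
\begin{proof}
If the charge does not decouple, there are $\mu$, $N$ and a sequence $r_i\to0$ with $a_\rho(r_i,\mu)\ge r_i^N$. Apply Theorem \ref{thm:scales} with $\cR=\{\sqrt{r_i}\}\cap(0,\frac12]$.
\end{proof}

We now turn to fields.

\begin{Definition}
A charge $[\rho]$ is {\em carried by a pointlike field} $\phi=(\phi_1,\dots,\phi_d)$ if the $\phi_j$ are Wightman fields on $\cH$, not all zero, such that
\begin{itemize}
\item[(i)] $U(g)\phi(f)U(g)^*=\phi(f)\,v_{[\rho]}(g)$ for all $g\in G$;
\item[(ii)] the closure of $\phi_j(f)$ is affiliated with $\cF(O)$ whenever $\supp f\subset O$.
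\end{itemize}
\end{Definition}

Only the two-point functions of $\phi$ will enter, and no energy bounds are required. The vector $\Psi_{\phi(f)}$ is defined as for bounded rows. By temperedness and translation covariance there is a tempered positive measure $\sigma$ on $\overline V_+$ such that
\[
\|\chi(P)\Psi_{\phi(f)}\|^2=\int|\chi|^2\,|\hat f|^2\,d\sigma
\]
for real $f$ and bounded Borel functions $\chi$. It is non-zero because $\Om$ is separating. We put $\Sigma_\phi(\mu)=\sigma(\{p^0\le\mu\})$. We say that $\phi$ obeys the {\em doubling condition} if $\Sigma_\phi(2\mu)\le C\,\Sigma_\phi(\mu)$ for all large $\mu$. This is the case, for example, if $\Sigma_\phi$ behaves like a power times a power of the logarithm, as is expected in asymptotically free theories.

\begin{Theorem}\label{thm:wightman}
\begin{itemize}
\item[1.] Let countably many charges be carried by pointlike fields. For every $\eta>0$ there is a set $S$ of lower logarithmic density at least $1-\eta$ such that all of them are preserved in every scaling limit state taken along $S$.
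\item[2.] A charge carried by a pointlike field which obeys the doubling condition is preserved in every scaling limit state.
\item[3.] Suppose that the net $\cF$ is generated by countably many pointlike fields. Then the conclusion of 1 holds for the family of {\em all} charges, and $G$ acts faithfully on the corresponding scaling limit nets. If the generating fields obey the doubling condition, this is true in every scaling limit state.
\end{itemize}
\end{Theorem}
\begin{proof}
We first show that, for real $f$ supported in $O$, the vector $\Psi_{\phi(f)}$ lies in the closure of $\{\Psi_F:F\in\cF_v(O)\}$. Let $X_j$ be the closure of $\phi_j(f)$, and put $X_j^{(m)}=X_j1_{[0,m]}(|X_j|)\in\cF(O)$. Then $X_j^{(m)}\Om\to X_j\Om$ and $X_j^{(m)*}\Om\to X_j^*\Om$. The mean $m_v$ induces a contraction on $\cH^{2d}$ which fixes $\Psi_{\phi(f)}$. So the tensors $m_v(X^{(m)})$ provide the required approximation.

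Now let $f$ be a smooth probability density supported in $O_1$, put $f_r(x)=r^{-n}f(x/r)$, and write $\Psi_r=\Psi_{\phi(f_r)}$. For $p\in\overline V_+$ with $rp^0\le1$ we have $|\hat f(rp)|\ge\cos1>\frac12$. Moreover $\hat f$ decreases rapidly. Hence for every $N'$ there is a constant $C$ such that
\begin{equation}\label{eq:twopoint}
\|\Pi_\mu\Psi_r\|^2\ge\tfrac14\Sigma_\phi(\mu)\quad(\mu\le1/r),\qquad
\|\Psi_r\|^2\le C\sum_{l\ge0}2^{-lN'}\,\Sigma_\phi(2^l/r).
\end{equation}

Ad 1. The function $\Sigma_\phi$ is polynomially bounded, so $\|\Psi_r\|\le Cr^{-N}$ for some $N$ and all $r\le1$. Choose $\mu$ with $\Sigma_\phi(\mu)>0$. Then \eqref{eq:twopoint} gives $a_\rho(r,\mu)\ge c\,r^N$ for all small $r$, with $c>0$. Apply Theorem \ref{thm:scales} with $\cR=(0,\frac12]$.

Ad 2. The doubling condition and \eqref{eq:twopoint} give, for small $r$,
\[
\|\Psi_r\|^2\le C\,\Sigma_\phi(1/r),\qquad\|\sinc(rH)\Psi_r\|^2\ge\tfrac14(\sin1)^2\,\Sigma_\phi(1/r).
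\]
The outer inequality in \eqref{eq:average}, with $s=t=r$, extends by continuity to $\Psi_r$. Thus $rE_\rho(2r)$ is bounded as $r\to0$, and Theorem \ref{thm:criterion} applies.

Ad 3. A gauge transformation which fixes all generating fields fixes the net, and is trivial by (B). So the representations carried by the generating fields have trivial common kernel. In any state in which their charges are preserved, the group $N_\iota$ of Corollary \ref{cor:quotient} is therefore trivial, and all charges are preserved. By statement $(b)$ of Theorem \ref{thm:criterion}, every irreducible representation of $G$ then occurs in the limit net. Hence $G$ acts faithfully on it.
\end{proof}

\noindent{\it Remark.} By \cite[Cor.\ 6.2]{DMV}, which extends a theorem of Roberts \cite{Rob}, local and global intertwiners coincide if the algebras $\cF(O)$ are factors and each charge is preserved in some scaling limit state. By Corollary \ref{cor:dichotomy} the second hypothesis holds whenever no charge decouples. By Theorem \ref{thm:wightman} it holds in every theory generated by pointlike fields.

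\section{On the preservance of BF-type charges}

In \cite[Secs.\ 7, 8]{DMV} the notion of preservance is extended to translation covariant charges localized in spacelike cones. We adopt the setting of those sections; the results of our Secs.\ 3--6 are not needed. As usual in superselection theory, the vacuum Hilbert space $\cH_0\subset\cH$ is separable and the local observable algebras $\cA(O)$ are taken to be properly infinite.

For a preserved charge, \cite[Defs.\ 7.2, 8.3]{DMV} require multiplets $\psi(\la)$, localized in cones $\la C\supset\la O$, which are asymptotically localized in $\la O$ in the sense that
\begin{equation}\label{eq:asloc}
\lim_{\la\to0}\ \sup_{\underline A}\ \|[\psi_j(\la),\underline A_\la]\|=0,\qquad j=1,\dots,d.
\end{equation}
The supremum runs over the unit ball of the scaling algebra of observables in the causal complement $O'$. This condition was meant to describe flux strings that fade at short distances. It turns out to exclude them altogether.

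\begin{Proposition}\label{prop:BF}
A translation covariant charge of BF-type which has multiplets satisfying \eqref{eq:asloc} is of DHR-type. In particular, every BF-type charge that is preserved in the sense of \cite{DMV} is of DHR-type.
\end{Proposition}
\begin{proof}
Let $\cM_\la$ be the von Neumann algebra on $\cH$ generated by the observables in $\la O'$. The elements of the scaling algebra may be prescribed independently at each scale. So for fixed $\la$ the values $\underline A_\la$ in \eqref{eq:asloc} fill the unit ball of a weakly dense $C^*$-subalgebra of $\cM_\la$. By Kaplansky's theorem, the supremum may be taken over the whole unit ball of $\cM_\la$.

Put $\rho_\la(A)=\sum_j\psi_j(\la)A\psi_j(\la)^*$. For all sufficiently small $\la$,
\[
\|\rho_\la(A)-A\|\le\sum_j\|[\psi_j(\la),A]\|\le\tfrac12\|A\|,\qquad A\in\cM_\la .
\]
The operators $A$ and $\rho_\la(A)$ are gauge invariant. Their restrictions to $\cH_0$ define normal representations $\pi_0$ and $\pi_1$ of $\cM_\la$. These extend the restrictions to $\la O'$ of the vacuum representation and of a representation in the sector $[\rho]$, respectively.

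A projection annihilated by one of $\pi_0,\pi_1$ is mapped by the other to a projection of norm at most $\frac12$, hence to zero. So $\pi_0$ and $\pi_1$ have the same kernel. Their commutants contain the restrictions to $\cH_0$ of $\cA(\la O)$ and of $\rho_\la(\cA(\la O))$, respectively, and are therefore properly infinite. As $\cH_0$ is separable, $\pi_0$ and $\pi_1$ are unitarily equivalent \cite[Prop.\ V.3.1]{Tak}.

Thus the charge satisfies the DHR criterion for $\la O$ and, by covariance, for all translates of $\la O$. Every double cone contains such a translate when $\la$ is small enough.
\end{proof}

\section*{Concluding Remarks}

In a theory generated by Wightman fields, charges are not lost in the ultraviolet, except possibly along a set of scales of arbitrarily small logarithmic density. On the remaining scales the whole gauge group acts faithfully on the limit theory. The comparison of superselection structures which underlies Buchholz's notion of confinement then goes in one direction only: all charges of the underlying theory reappear, and any further charge of the limit is confined.

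Several questions are not settled here. We have not shown that the exceptional scales in Theorem \ref{thm:wightman} are absent when the doubling condition fails. Nor do we know whether a charge can decouple in a Haag dual theory; our arguments do not use duality. Two spacetime dimensions are not covered, since Proposition \ref{prop:cluster} gives no decay there. Finally, Proposition \ref{prop:BF} shows that the short-distance analysis of genuinely topological charges needs a weaker notion of asymptotic localization than \eqref{eq:asloc}. One possibility is to test the multiplets only against observables at the scale $\la$ itself.

\end{document}
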